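\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Alexandrov's theorem via translations]
{Second-order differentiability of convex functions via translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Alexandrov's theorem that a convex function on $\R^n$
is twice differentiable almost everywhere. The only differentiation theorem used
is Lebesgue's theorem on monotone functions of one variable. The Hessian is
obtained from an identity between second differences and the translation
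invariance of Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

This note contains a short proof of the theorem below, which is due to Busemann
and Feller \cite{BF} for $n=2$ and to Alexandrov \cite{A} in general. Its history
is surveyed in \cite{BCP}.

\begin{theorem}
\label{T1}
Let $f:\R^n\to\R$ be convex. For almost every $x\in\R^n$, the function $f$ is
differentiable at $x$ and there is a symmetric matrix $D^2f(x)$ such that
\begin{equation}
\label{eq1}
\lim_{y\to x}
\frac{f(y)-f(x)-Df(x)(y-x)-\frac12(y-x)^TD^2f(x)(y-x)}{|y-x|^2}=0.
\end{equation}
\end{theorem}

Here is the idea. Monotone functions are differentiable a.e., so by Fubini's
theorem, at almost every $x$ the function $f$ has a second-order expansion in
every rational direction. The difficulty is to show that the second-order term is
a quadratic form in the direction. The expansions imply that for rational vectors
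$v,w$ the quotient
\begin{equation}
\label{eq2}
\Delta_t(x;v,w):=\frac{f(x+tv+tw)-f(x+tv)-f(x+tw)+f(x)}{t^2}
\end{equation}
has a limit $B_x(v,w)$ as $t\to0$. Writing out the terms, we see that
\begin{equation}
\label{eq3}
\Delta_t(x+tu;v,w)=\Delta_t(x;u+v,w)-\Delta_t(x;u,w).
\end{equation}
Translations that tend to zero cannot turn one a.e.\ limit into a different one,
so $B_x(v,w)=B_x(u+v,w)-B_x(u,w)$ a.e. Thus $B_x$ is bilinear, and its matrix is
the Hessian. Finally, convexity makes the expansions uniform in the direction.

For completeness we also derive the form of the theorem that concerns the
subdifferential $\partial f$.

\begin{theorem}
\label{T2}
Let $f:\R^n\to\R$ be convex. At every point $x$ where \eqref{eq1} holds,
\[
\lim_{y\to x}\ \sup_{\sigma\in\partial f(y)}
\frac{|\sigma-\nabla f(x)-D^2f(x)(y-x)|}{|y-x|}=0.
\]
\end{theorem}

The usual proofs of Theorem~\ref{T1} obtain the Hessian from a differentiation
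theorem in $\R^n$. The proof of Reshetnyak \cite{Re}, see also
\cite[Section~6.4]{EG}, differentiates the distributional second derivatives of
$f$, which are measures. The proof of Mignot \cite{M}, see also \cite{CIL,HL},
applies Rademacher's theorem and the Lipschitz version of Sard's theorem to
$(I+\partial f)^{-1}$. Azagra, Cappello and Haj\l asz \cite{ACH} roll a ball
inside the epigraph to produce a $C^{1,1}$ function that agrees with $f$ on a
large set, and then use Rademacher's theorem and density points. (Their method
also gives Lusin-type approximation theorems, which we do not consider.) Hirsch
\cite{H} finds touching paraboloids by a one-dimensional maximal inequality, and
then applies Rademacher's theorem to Lipschitz envelopes of the partial
derivatives.

The present proof needs none of these tools or constructions. It is modelled on
the textbook proof of Rademacher's theorem \cite[Section~3.1.2]{EG}, and has the
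same three steps: existence of directional derivatives, algebraic dependence on
the direction, and uniformity. So the entire argument is about as long as the
proof of that one theorem, which \cite{M,ACH,H} take as given.

The first and third steps are not new. The study of second derivatives direction
by direction goes back to \cite{BF}, and the third step is a special case of
\cite[Theorem~10.8]{Ro}. Among recent proofs, the closest in outline is that of
Nguyen \cite{N}. It also uses the one-dimensional theorem and Fubini's theorem in
countably many directions, but it identifies the second-order term by means of
the Hessian measure and Brownian motion. What we contribute is the second step,
namely the use of \eqref{eq3} together with the elementary Lemma~\ref{L4}. We are
not aware of an earlier proof of Theorem~\ref{T1} that argues in this way.

Section~\ref{S2} collects the standard facts that we need. Theorem~\ref{T1} is
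proved in Section~\ref{S3}, and Theorem~\ref{T2} in Section~\ref{S4}.

\section{Preliminaries}
\label{S2}

We write $\langle\cdot,\cdot\rangle$ for the scalar product and $e_1,\dots,e_n$
for the standard basis of $\R^n$. From integration theory we use Fubini's
theorem, dominated convergence, and the fact that a bounded measurable function
vanishes a.e.\ if its integral against every compactly supported continuous
function is zero. We also use Lebesgue's theorem \cite[Chapter~I]{RN}:
\emph{a monotone function $\R\to\R$ has a finite derivative almost everywhere.}

A convex function $f:\R^n\to\R$ is continuous, and its \emph{subdifferential}
\[
\partial f(x):=\{p\in\R^n:\ f(y)\geq f(x)+\langle p,y-x\rangle
\text{ for all } y\in\R^n\}
\]
is non-empty at every $x$. A convex function $\varphi:\R\to\R$ has a finite,
non-decreasing right derivative $\varphi'_+$, and
$\varphi(b)-\varphi(a)=\int_a^b\varphi'_+$. See \cite[Sections~10, 23, 24]{Ro}.
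The next two lemmas are also well known.

\begin{lemma}
\label{L1}
If $\varphi:\R\to\R$ is convex, then for almost every $s$ there is $c\in\R$ such
that
\[
\varphi(s+t)=\varphi(s)+t\varphi'_+(s)+\tfrac12ct^2+o(t^2)
\quad\text{as } t\to0.
\]
\end{lemma}

\begin{proof}
By Lebesgue's theorem, for almost every $s$ there is $c\in\R$ such that
$\varphi'_+(s+\tau)=\varphi'_+(s)+c\tau+o(|\tau|)$. Integrate in $\tau$ from $0$
to $t$.
\end{proof}

\begin{lemma}
\label{L2}
Let $F_t:\R^n\to[0,\infty)$, $t>0$, be convex and let $F:\R^n\to\R$ be
continuous. If $F_t\to F$ pointwise on $\Q^n$ as $t\to0^+$, then $F_t\to F$
uniformly on the closed unit ball $K$.
\end{lemma}

\begin{proof}
On the cube $[-2,2]^n$, the function $F_t$ is bounded by its largest value at a
vertex. Hence there is $M$ such that $0\leq F_t\leq M$ on the cube for all small
$t$. If $v,w\in K$ are distinct, then $z:=w+(w-v)/|w-v|$ lies in the cube, and
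convexity on the line through $v,w,z$ gives
\[
\frac{F_t(w)-F_t(v)}{|w-v|}\leq F_t(z)-F_t(w)\leq M.
\]
So $F_t$ is $M$-Lipschitz on $K$ for small $t$, and therefore so is $F$. Given
$\eps>0$, choose a finite set $S\subset K\cap\Q^n$ such that each point of $K$ is
within distance $\eps$ of $S$. Then
\[
\sup_K|F_t-F|\leq\max_S|F_t-F|+2M\eps\longrightarrow 2M\eps
\quad\text{as } t\to0^+.
\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T1}}
\label{S3}

Fix a convex function $f:\R^n\to\R$. We begin with two lemmas. The first one
deals with a single direction.

\begin{lemma}
\label{L3}
Let $v\in\R^n$. For almost every $x$ there is $q_x(v)\in\R$ such that for every
$p\in\partial f(x)$,
\begin{equation}
\label{eq4}
f(x+tv)=f(x)+t\langle p,v\rangle+t^2q_x(v)+o(t^2)
\quad\text{as } t\to0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. The one-sided derivative
$d(x):=\lim_{k\to\infty}k\big(f(x+v/k)-f(x)\big)$ is a Borel function on $\R^n$.
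Let $E_v$ be the set of points $x$ at which the two-sided limit
\[
q_x(v):=\lim_{t\to0}\frac{f(x+tv)-f(x)-t\,d(x)}{t^2}
\]
exists and is finite. The quotient is continuous in $t\neq0$, so the Cauchy
condition can be tested on rational $t$, and hence $E_v$ is a Borel set. By
Lemma~\ref{L1}, $E_v$ contains almost every point of each line parallel to $v$.
By Fubini's theorem, it contains almost every point of $\R^n$.

If $x\in E_v$ and $p\in\partial f(x)$, then at $t=0$ the function
$t\mapsto f(x+tv)-t\langle p,v\rangle$ attains its minimum and has derivative
$d(x)-\langle p,v\rangle$. Thus $d(x)=\langle p,v\rangle$, which gives
\eqref{eq4}.
\end{proof}

The second lemma has nothing to do with convexity.

\begin{lemma}
\label{L4}
Let $g_k:\R^n\to\R$ be measurable and let $h_k\to0$ in $\R^n$. If the finite
limits
\[
a(x):=\lim_{k\to\infty}g_k(x)
\qquad\text{and}\qquad
b(x):=\lim_{k\to\infty}g_k(x+h_k)
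\]
both exist for almost every $x$, then $a=b$ almost everywhere.
\end{lemma}

\begin{proof}
Since $\arctan$ is continuous and injective, we may replace $g_k,a,b$ by
$\arctan g_k,\arctan a,\arctan b$, and so assume that $|g_k|\leq\pi/2$. For every
compactly supported continuous function $\psi$,
\[
\int_{\R^n}g_k(x+h_k)\psi(x)\,dx=\int_{\R^n}g_k(x)\psi(x-h_k)\,dx.
\]
Dominated convergence gives $\int b\psi=\int a\psi$. Hence $a=b$ a.e.
\end{proof}

\begin{remark}
The test function is borrowed from the proof of Rademacher's theorem, where the
difference quotients are bounded. Second difference quotients of a convex
function need not even be uniformly integrable on bounded sets, as $f(x)=|x|$ on
$\R$ shows. This causes no trouble here because we move only a translation onto
$\psi$, and translations commute with composition with $\arctan$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
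By Lemma~\ref{L3}, there is a set $E$ of full measure such that \eqref{eq4} holds
for all $x\in E$, $p\in\partial f(x)$ and $v\in\Q^n$. Let $x\in E$ and
$v,w\in\Q^n$. When we substitute \eqref{eq4} into \eqref{eq2}, using the same $p$
for the directions $v+w$, $v$ and $w$, the constant and linear terms cancel.
Hence
\begin{equation}
\label{eq5}
B_x(v,w):=\lim_{t\to0}\Delta_t(x;v,w)=q_x(v+w)-q_x(v)-q_x(w).
\end{equation}

Fix $u,v,w\in\Q^n$ and consider the continuous functions
$g_k(x):=\Delta_{1/k}(x;v,w)$. By \eqref{eq5} and \eqref{eq3}, for every
$x\in E$,
\[
g_k(x)\to B_x(v,w)
\qquad\text{and}\qquad
g_k(x+u/k)\to B_x(u+v,w)-B_x(u,w).
\]
Lemma~\ref{L4} shows that for almost every $x\in E$,
\begin{equation}
\label{eq6}
B_x(u+v,w)=B_x(u,w)+B_x(v,w).
\end{equation}
Since $\Q^n$ is countable, almost every $x\in E$ satisfies \eqref{eq6} for all
$u,v,w\in\Q^n$ at once. Fix such an $x$, and fix $p\in\partial f(x)$.

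The function $B_x$ is symmetric by \eqref{eq5}, so it is additive in each
variable, and therefore bilinear over $\Q$. Let $A$ be the symmetric matrix with
entries $B_x(e_i,e_j)$. Replacing $t$ by $2t$ in \eqref{eq4} gives
$q_x(2v)=4q_x(v)$, and hence
\[
v^TAv=B_x(v,v)=q_x(2v)-2q_x(v)=2q_x(v)
\quad\text{for } v\in\Q^n.
\]
Thus \eqref{eq4} says that the non-negative convex functions
\begin{equation}
\label{eq7}
F_t(v):=\frac{f(x+tv)-f(x)-t\langle p,v\rangle}{t^2}
\end{equation}
converge to $\frac12v^TAv$ on $\Q^n$ as $t\to0^+$. By Lemma~\ref{L2}, the
convergence is uniform for $|v|\leq1$. Taking $t=|y-x|$ and $v=(y-x)/t$, we get
\[
f(y)=f(x)+\langle p,y-x\rangle+\tfrac12(y-x)^TA(y-x)+o(|y-x|^2)
\quad\text{as } y\to x.
\]
In particular $f$ is differentiable at $x$ with $\nabla f(x)=p$, and \eqref{eq1}
holds with $D^2f(x):=A$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}
\label{S4}

The following argument is a rescaled form of the one in \cite[Section~5]{ACH}.

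\begin{proof}[Proof of Theorem~\ref{T2}]
Put $p=\nabla f(x)$ and $A=D^2f(x)$, and define $F_t$ by \eqref{eq7}. By
\eqref{eq1},
\[
\eta(t):=\sup_{|v|\leq2}\big|F_t(v)-\tfrac12v^TAv\big|\to0
\quad\text{as } t\to0^+.
\]
Write $y=x+tv$ with $t>0$ and $|v|=1$, and let $\sigma\in\partial f(y)$. For
$s\in(0,1]$ and $|e|=1$ we have $f(y+tse)-f(y)\geq ts\langle\sigma,e\rangle$, so
\[
s\Big\langle\frac{\sigma-p}{t},e\Big\rangle
\leq F_t(v+se)-F_t(v)
\leq s\langle Av,e\rangle+\tfrac12s^2\|A\|+2\eta(t),
\]
where $\|A\|$ is the operator norm. Subtracting $s\langle Av,e\rangle$, dividing
by $s$ and maximizing over $e$, we obtain
\[
\frac{|\sigma-p-A(y-x)|}{|y-x|}\leq\frac{s\|A\|}{2}+\frac{2\eta(|y-x|)}{s}.
\]
The right-hand side does not depend on $\sigma$. Let $y\to x$ and then $s\to0^+$.
\end{proof}

\end{document}
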